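\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Gm{\G_{\rm m}}
\def\hh{\hat h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\title{\uppercase{Counting the values of rational functions on semiabelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational function on a semiabelian variety over a number field, and let $\Gamma$ be a finitely generated subgroup. Corvaja and Zannier proved that $f(\Gamma)$ omits infinitely many integers. We determine the size of this set: if it is infinite, {\it the number of its elements of logarithmic height at most $T$ is $cT^\rho+O(T^{\rho-\delta})$}, where $c>0$, $2\rho$ is a positive integer, and $\delta>0$ depends only on the dimension. The power saving comes from a gcd estimate valid on average.

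We also prove an upper bound, with the best possible exponent, which is {\it uniform in all functions of bounded degree}. In particular, any $N$ terms in arithmetic progression include at most a fixed power of $\log N$ values. On an abelian variety, only finitely many integers are values.
\end{abstract}

\section{Introduction}

This paper deals with the size of the {\it value sets} $f(\Gamma)$, where $f$ is a rational map from a semiabelian variety to $\P_1$ and $\Gamma$ is a finitely generated subgroup, all defined over a number field $k$.

{\sc Corvaja} and {\sc Zannier} \cite[Thm.~1.1]{CZ} proved that a finite union of such sets omits infinitely many rational integers. They also showed that the number of omitted points of height $\le T$ exceeds every power of $T$ \cite[Thm.~1.6]{CZ}. But $\P_1(k)$ has exponentially many points of height $\le T$, so these results do not say whether a typical point is a value. The difficulty is that the fibers of $f$ may have positive dimension, and that the numerator and the denominator of $f(x)$ may have a large common factor.

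\smallskip

{\tt Conventions}. Varieties are defined over $\overline\Q$ and identified with their sets of algebraic points. We write $h$ for the absolute logarithmic Weil height. In forming $f(\Gamma)$ we disregard the points where $f$ is not defined. Implied constants may depend on the fixed data, and we do not claim that they are effective.

\subsection{Our main results}

Under the hypotheses of \cite[Thm.~1.1]{CZ}, and no others, we obtain an asymptotic formula.

\begin{theorem}\label{T.main}
For $i=1,\dots,m$, let $X_i$ be a semiabelian variety of dimension $\le g$, let $f_i:X_i\dashrightarrow\P_1$ be a rational map, and let $\Gamma_i\subset X_i$ be a finitely generated subgroup of rank $\le r$. Suppose that $V=\bigcup_i f_i(\Gamma_i)$ is infinite. Then there are $c>0$ and $\rho\in\frac12\Z$, with $0<\rho\le r$, such that
$$
\#\{t\in V: h(t)\le T\}=cT^\rho+O(T^{\rho-\delta}),\qquad \delta=\frac1{12(g+1)}.
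$$
If all the $X_i$ are abelian varieties, then $\rho\le r/2$.
\end{theorem}

The proof describes $\rho$ in terms of ranks and $c$ in terms of volumes. Here are two instances, justified in Remark \ref{R.constant}.

\begin{example}\label{Ex}
(a) Let $E/\Q$ be an elliptic curve in Weierstrass form, of rank $r\ge1$, with $w$ rational torsion points. Let $R$ be its regulator for the height $\lim_n h(x(nP))/n^2$. The number of rationals of height $\le T$ of the form $x(P)+x(Q)$, with $P,Q\in E(\Q)$, is
$$
\frac{w^2\pi^r}{8\,r!\,R}\,T^r+O(T^{r-1/36}).
$$
(b) The number of rationals of height $\le T$ of the form $(3^b-1)/(2^a-1)$, with $a,b\in\Z$, is $\frac{5}{2\log2\log3}T^2+O(T^{2-1/36})$.
\end{example}

{\tt Uniformity}. Let $X$ be an extension $\pi:X\to A$ of an abelian variety by a torus. For a finitely generated $\Gamma\subset X$ we put
$$
\rho(\Gamma)=\rk(\Gamma\cap\ker\pi)+\tfrac12\rk\pi(\Gamma),\qquad
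\rho^*(\Gamma)=\max_H\rho\big((\Gamma+H)/H\big),
$$
where $H$ runs over the connected algebraic subgroups of $X$. Both numbers equal $\rk\Gamma$ on a torus, and $\frac12\rk\Gamma$ on an abelian variety. In general they differ: the group generated by $(P,2)\in E\times\Gm$, with $P$ of infinite order, has $\rho=\frac12$ and $\rho^*=1$.

\begin{theorem}\label{T.unif}
Let $X$ be a semiabelian variety embedded in a projective space, let $\Gamma\subset X$ be a finitely generated subgroup, and let $d\ge1$. There is a number $C=C(X,\Gamma,d)$ such that
$$
\#\{t\in f(\Gamma): h(t)\le T\}\le C\,T^{\rho^*(\Gamma)}\qquad(T\ge1)
$$
for every $f\in\overline\Q(X)$ which is a quotient of two forms of degree $\le d$.
\end{theorem}

For every $X$ and $\Gamma$ the exponent is best possible once $d$ is large (Remark \ref{R.constant}). The constant depends neither on the height of $f$ nor on its field of definition. So we may apply the theorem to $(f-\alpha)/\beta$, and we get:

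\begin{corollary}
For all such $f$, all $\alpha,\beta\in\overline\Q$ with $\beta\ne0$, and all $N\ge3$, at most $C(\log N)^{\rho^*(\Gamma)}$ of the numbers $\alpha+\beta,\dots,\alpha+N\beta$ lie in $f(\Gamma)$.
\end{corollary}

{\tt Integral values}. On abelian varieties, `infinitely many integers are omitted' can be replaced by `all but finitely many'.

\begin{theorem}\label{T.int}
Let $f$ be a rational function on an abelian variety $A$, both defined over $k$, and let $v$ be a place of $k$. For every $\epsilon>0$, the finite values $t\in f(A(k))$ satisfy $\log^+|t|_v\le\epsilon h(t)+O(1)$. Hence, for every finite set $S$ of places, $f(A(k))$ contains only finitely many $S$-integers.
\end{theorem}

For instance, only finitely many of the sums in Example \ref{Ex}(a) are integers. This was stated under Vojta's conjecture in \cite[Example 1.4]{CZ}.

\subsection{Earlier work, and an overview of the paper}

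For Laurent polynomials on tori, {\sc Corvaja, Demeio, Rapinchuk, Ren} and {\sc Zannier} \cite{CDRRZ} proved an asymptotic formula $\sim cT^\rho$, without an error term. In that case there is no denominator. For quotients, the relevant gcd is known to be at most $\epsilon$ times the height, outside a proper subvariety, on $\Gm^2$ \cite{CZgcd}, on $\Gm^n$ \cite{L1} and, by recent work of {\sc Levin}, on abelian surfaces \cite{L2}. As reported in \cite{L2}, proofs of Vojta's conjecture in general were announced in December 2026 by {\sc Alp\"oge} and a collaborator, and by OpenAI. We use none of these results.

An inequality with an arbitrary $\epsilon$ would lead to Theorem \ref{T.int} and to the main term in Theorem \ref{T.main}. By itself it gives no rate of convergence, and it concerns one function at a time. Our main contributions are therefore the power saving and the uniformity.

\smallskip

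$\bullet$ In \S\ref{S.2} we observe that a theorem of {\sc R\'emond} \cite{R2} implies a linear lower bound for $h(f(x))$. Linear bounds of this kind for families of subvarieties go back to {\sc McQuillan} \cite{McQ}, and for $\Gm^2$ an effective one is given in {\sc Masser}'s appendix to \cite{CZ}.

$\bullet$ In \S\ref{S.3} we prove the gcd estimate. A locus of codimension two lies on a hypersurface of small degree; this fact was used to bound gcds by {\sc Garcia-Fritz} and {\sc Pasten} \cite{GP} and by {\sc Barrios} \cite{Ba}. We apply it to many translates of the locus at once, and then average.

$\bullet$ The three theorems are proved in \S\ref{S.4}. For the uniformity we use fiber powers, in the spirit of \cite{CHM}; compare also the removal of the height of a subvariety in \cite{R1}, and \cite{DGH}.

$\bullet$ In \S\ref{S.5} we treat groups of finite rank, and we answer a question from \cite[Example 1.3]{CZ}.

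\smallskip

{\tt What is left open}. We do not determine the best $\delta$. It cannot exceed $1/2$, as an elliptic curve of rank one shows. Nor do we obtain an asymptotic formula for the {\it integral} values when a torus is present.

\section{Value sets and heights}\label{S.2}

{\tt Canonical heights}. Let $\pi:G\to A$ be an extension of an abelian variety by $\Gm^s$. We work over a number field $k$ over which the data are defined, with absolute values normalized so that $h(t)=\sum_v\log^+|t|_v$. Line bundles on $A$ are rigidified and carry their canonical metrics \cite[Ch.~9]{BG}.

A character $\chi\in\Z^s$ pushes $G$ out to an extension of $A$ by $\Gm$. This is the complement of the zero section in a bundle $L_\chi\in{\rm Pic}^0(A)$, and the map $z_\chi:G\to L_\chi$ is a nowhere vanishing section of $\pi^*L_\chi$. The function $\lambda_{\chi,v}(x)=\log\|z_\chi(x)\|_v$ is additive in $x\in G(k)$, and for given $x$ it vanishes for almost all $v$. The canonical height is
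$$
\hh(x)=\hh_A(\pi x)+\sum_v\sum_{j=1}^s|\lambda_{e_j,v}(x)|,
$$
where $\hh_A$ is an ample symmetric N\'eron--Tate height and $(e_j)$ is the standard basis. It differs by $O(1)$ from an ample Weil height on a compactification of $G$ (see \cite{CL,R2}). So $h(\psi(x))\ll1+\hh(x)$ for any morphism $\psi$ from $G$ to a projective space.

Let $\Gamma\subset G(k)$ be finitely generated. Write $\Gamma=\Gamma_{\rm tors}\oplus\Z^{r_0}\oplus\Z^{r_1}$, where $\pi(\Z^{r_0})$ is finite and $\pi$ is injective on $\Z^{r_1}$, so that $\rho(\Gamma)=r_0+r_1/2$. Denote by $a,b$ the last two components of $x\in\Gamma$, and by $|\cdot|$ the maximum norm. The first term of $\hh$ is a positive definite quadratic form in $b$. The second is a seminorm in $(a,b)$, and a norm on $\R^{r_0}$. Hence
\begin{equation}\label{E.box}
1+\hh(x)\asymp1+|a|+|b|^2 .
\end{equation}
We put $B(T)=\{x\in\Gamma:|a|\le T,\ |b|\le T^{1/2}\}$. For $T\ge1$ we have $\#B(T)\asymp T^{\rho(\Gamma)}$.

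\smallskip

{\tt Negligible sets}. We call a subset of $\Gamma$ {\it negligible} if it lies in a finite union of cosets of subgroups of smaller rank. Such a set lies in finitely many affine hyperplanes. So it contains $O(T^{\rho(\Gamma)-1/2})$ points of $B(T)$, and a proportion $O(1/n)$ of the points of any cube of side $n$.

We shall use the Mordell--Lang theorem of {\sc Faltings, Vojta} and {\sc McQuillan} \cite{F2,Vo,McQ}: {\it the Zariski closure of any subset of a finite rank subgroup of $G$ is a finite union of translates of connected algebraic subgroups}. Thus, for closed $Z\subset G$, the set $\Gamma\cap Z$ is a finite union of cosets of subgroups with connected Zariski closure. If $\Gamma$ is dense and $Z\neq G$, it is negligible.

\smallskip

{\tt Truncated cones}. Following {\sc Evertse} \cite{Ev}, put
$$
\mathcal C(\Gamma,\epsilon)=\{x+y: x\in\Gamma,\ y\in G(\overline\Q),\ \hh(y)\le\epsilon(1+\hh(x))\}.
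$$
For a closed subvariety $W\subset G$, let $Z_W$ be the union of the translates of nonzero semiabelian subvarieties contained in $W$. This set is closed, and $Z_W\ne W$ if $W$ is irreducible with finite stabilizer \cite{Ab}.

\begin{theorem}[R\'emond {\cite[\S1]{R2}}]\label{T.Remond}
If $\Gamma$ has finite rank, there is $\epsilon>0$ such that $(W\setminus Z_W)\cap\mathcal C(\Gamma,\epsilon)$ is finite.
\end{theorem}

\begin{lemma}\label{L.cone}
Let $W\subset G$ be closed and irreducible, let $H$ be the identity component of its stabilizer, and let $q:G\to G/H$ be the projection. There is a closed $Z\subsetneq W$ such that $\hh(q(x))\ll1+\hh(y)$ whenever $x\in\Gamma$, $y\in G$ and $x+y\in W\setminus Z$.
\end{lemma}

\begin{proof}
This is clear if $q(W)$ is a point. Otherwise $q(W)$ has positive dimension and finite stabilizer. So, for some $\epsilon>0$, the set $q(W)\cap\mathcal C(q(\Gamma),\epsilon)$ lies in a proper closed subset of $q(W)$. Let $Z$ be its inverse image. Outside $Z$ we have $\epsilon(1+\hh(q(x)))<\hh(q(y))\ll1+\hh(y)$.
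\end{proof}

We identify $\P_1\setminus\{0,1,\infty\}$ with the line $J=\{(t,1-t)\}\subset\Gm^2$, whose stabilizer is trivial. We call a triple $(G,\Gamma,f)$ {\it reduced} if $\Gamma$ is Zariski-dense in $G$ and no nonzero translation leaves $f$ invariant. For $G=0$ such an $f$ is just a point of $\P_1$.

\begin{proposition}\label{P.lower}
If $(G,\Gamma,f)$ is reduced, there is a dense open set $U\subset G$, on which $f$ is defined, such that $\hh(x)\ll1+h(f(x))$ for $x\in\Gamma\cap U$. If $G\ne0$ we may assume $f(U)\subset J$.
\end{proposition}

\begin{proof}
Let $G\neq0$, and let $W\subset G\times\Gm^2$ be the closure of the graph of $f:G\dashrightarrow J$. A translation preserving $W$ preserves $J$, so it lies in $G$ and preserves $f$. Thus $W$ has trivial stabilizer. Apply Lemma \ref{L.cone} to the group $\Gamma\times\{1\}$ and to $y=(0,f(x),1-f(x))$.
\end{proof}

The set $V$ of Theorem \ref{T.main} can be approximated from both sides by means of reduced triples.

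\begin{lemma}\label{L.dec}
There are finitely many reduced triples $(G_j,\Lambda_j,\phi_j)$, with open sets $U_j$ as in Proposition \ref{P.lower} and negligible sets $E_j\subset\Lambda_j$, such that
$$
\bigcup_j\phi_j\big((\Lambda_j\cap U_j)\setminus E_j\big)\ \subset\ V\ \subset\ \bigcup_j\phi_j(\Lambda_j\cap U_j).
$$
Each $G_j$ is a quotient of a semiabelian subvariety of some $X_i$, and $\Lambda_j$ is the image of a subgroup of $\Gamma_i$.
\end{lemma}

\begin{proof}
It suffices to treat one triple $(X,\Gamma,f)$. Write $\Gamma$ as a finite union of cosets $x_0+\Gamma'$, where $\Gamma'$ has connected Zariski closure $H$. Discard the cosets on which $f$ is nowhere defined. For each remaining coset, let $K\subset H$ be the group of translations preserving $y\mapsto f(x_0+y)$. Let $q:H\to G=H/K$ be the projection, and write $f(x_0+y)=\phi(q(y))$. Then $(G,\Lambda,\phi)$, with $\Lambda=q(\Gamma')$, is reduced. Let $U$ be its open set.

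The points of $x_0+\Gamma'$ with $q(y)\notin U$ form finitely many cosets whose closures are connected and of smaller dimension. We repeat the construction for them. The process stops, and it gives the inclusion on the right.

For the other inclusion, return to the coset $x_0+\Gamma'$. The $y\in\Gamma'$ such that $f$ is undefined at $x_0+y$ lie in finitely many cosets $y_l+\Gamma'_l$, with $\rk\Gamma'_l<\rk\Gamma'$. Put $\Gamma''=\Gamma'\cap K$, and let $E$ be the union of the sets $q(y_l+\Gamma'_l)$ for which $\rk(\Gamma'_l\cap\Gamma'')=\rk\Gamma''$. For these $l$ we have $\rk q(\Gamma'_l)<\rk\Lambda$, so $E$ is negligible. The fiber of $\Gamma'$ over $z\in\Lambda\setminus E$ is a coset of $\Gamma''$. It meets each $y_l+\Gamma'_l$ in the empty set or in a coset of smaller rank, so it is not covered by them. Hence $\phi(z)\in f(\Gamma)$ if also $z\in U$.
\end{proof}

\section{A gcd estimate on average}\label{S.3}

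In this section $(G,\Gamma,f)$ is reduced, $g=\dim G\ge1$, $\rho=\rho(\Gamma)$ and $\delta=1/(12g+12)$. The symbol $c_v$ denotes constants which vanish for almost all $v$.

\subsection{The expected height and the gcd}

The map ${\rm Pic}(A)\to{\rm Pic}(G)$ is surjective. So $f=F_1/F_0$, where $F_0,F_1$ are sections of a bundle $\pi^*L$ without a common divisor of zeros. Decomposing them under the action of the torus, we get
$$
F_i=\sum_{\chi\in\Delta}a_{i\chi}z_\chi,\qquad a_{i\chi}\in H^0(A,L\otimes L_\chi^{-1}).
$$
Here $\Delta$ is the finite set of those $\chi$ for which $a_{0\chi},a_{1\chi}$ are not both zero. For $x\in G(k)$ put
\begin{align*}
\hh_f(x)&=\hh_L(\pi x)+\sum_v\max_{\chi\in\Delta}\lambda_{\chi,v}(x),\\
\gamma_v(x)&=\max_{\chi\in\Delta}\lambda_{\chi,v}(x)-\log\max_i\|F_i(x)\|_v+c_v,
\end{align*}
with the $c_v$ so chosen that $\gamma_v\ge0$. The sum $\gamma=\sum_v\gamma_v$ is the logarithmic gcd of $F_0$ and $F_1$, all places being included. It is infinite where $f$ is undefined. At the other points, $h(f(x))=\hh_L(\pi x)+\sum_v\log\max_i\|F_i(x)\|_v$, that is,
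\begin{equation}\label{E.hf}
h(f(x))=\hh_f(x)-\gamma(x)+O(1).
\end{equation}

\begin{proposition}\label{P.gcd}
All but $O(T^{\rho-\delta})$ points $x\in B(T)$ satisfy $\gamma(x)\le T^{1-\delta}$.
\end{proposition}

{\tt A compactification}. Let $\mathcal P\to A$ be the bundle of lines in $\bigoplus_{\chi\in\Delta}L_\chi$. The group $G$ acts on each $L_\chi$, hence on $\mathcal P$. The map $x\mapsto(z_\chi(x))_\chi$ is an orbit map. The stabilizer of its base point consists of the elements of the torus on which all $\chi\in\Delta$ agree. These preserve $f$, so the stabilizer is trivial. We identify $G$ with this orbit, denote its closure by $\overline G$, and fix an embedding of $\overline G$ in a projective space.

The $F_i$ define sections of $\mathcal O(1)\otimes L$ on $\mathcal P$. Let $Y\subset\overline G$ be their common scheme of zeros. Then $\gamma_v$ is a local height relative to $Y$.

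\begin{lemma}\label{L.orbit}
$Y$ contains no $G$-orbit, and it has codimension $\ge2$ in $\overline G$.
\end{lemma}

\begin{proof}
The closure of an orbit contains a fixed point of the torus. The characters in $\Delta$ are distinct, so this point lies on the section of $\mathcal P\to A$ given by one summand $L_\chi$. That section is a single orbit, on which $F_i$ restricts to $a_{i\chi}$. So it is not contained in $Y$, which proves the first claim. A component of $Y$ of codimension one cannot meet $G$. It would thus be a component of $\overline G\setminus G$, hence a union of orbits.
\end{proof}

We use the standard properties of local heights relative to closed subschemes of a projective variety \cite{Si}. They are compatible with pull-back, and intersections correspond to minima. If $Y_1\subset Y_2$ as sets, then $\lambda_{Y_1,v}\le C\lambda_{Y_2,v}+c_v$. Finally, $\sum_v\lambda_{Y_1,v}(x)\ll1+h(x)$ for $x\notin Y_1$.

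\subsection{Three lemmas}

The first lemma says that $g+1$ translates of $x$ can share only a small part of their gcds.

\begin{lemma}\label{L.overlap}
There is a closed $\mathcal B\subsetneq G^{g+1}$ such that, for all $x\in G(k)$ and $(y_0,\dots,y_g)\in G(k)^{g+1}\setminus\mathcal B$,
$$
\sum_v\min_i\gamma_v(x+y_i)\ll1+\sum_i\hh(y_i).
$$
\end{lemma}

\begin{proof}
Let $\mathcal W\subset\overline G\times\overline G^{g+1}\times\overline G^{g+1}$ be the closure of the set of points $(x,(y_i),(x+y_i))$. Let $\mathcal Y\subset\mathcal W$ be the subscheme where the last $g+1$ coordinates lie in $Y$. Let $\overline{\mathcal B}$ be its image in the middle factor, and put $\mathcal B=\overline{\mathcal B}\cap G^{g+1}$.

Above $G^{g+1}$, the set $\mathcal Y$ consists of the $(p,(y_i))$ with $p\in\overline G$ and $p+y_i\in Y$ for all $i$. By Lemma \ref{L.orbit}, for each $p$ every $y_i$ is confined to a proper closed subset of $G$. Hence
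$$
\dim\mathcal B\le g+(g+1)(g-1)<g(g+1).
$$
As $\mathcal Y$ lies above $\overline{\mathcal B}$, we have $\min_i\gamma_v(x+y_i)\le C\lambda_{\overline{\mathcal B},v}(y_0,\dots,y_g)+c_v$. Now sum over $v$.
\end{proof}

The second lemma is where the codimension enters. It bounds the least common multiple of $m$ gcds by $m^{1/2}$ times the height, instead of $m$ times the height.

\begin{lemma}\label{L.aux}
Let $g\ge2$. There is a dense open $G_0\subset G$ with the following property. Let $R\ge1$, and let $y_1,\dots,y_m\in G_0(k)$ satisfy $\hh(y_i)\le R$. Then there is a form $P$ of degree $O(m^{1/2})$, not identically zero on $\overline G$, such that
$$
\sum_v\max_i\gamma_v(x+y_i)\ll m^{1/2}(1+\hh(x))+m^{g+1}R
$$
for all $x\in G(k)$ with $P(x)\ne0$. The implied constants do not depend on $m$, $R$ or the $y_i$.
\end{lemma}

\begin{proof}
Fix a finite linear projection $\xi:\overline G\to\P_g$. For the generic point $y$ of $G$, the set $\xi(Y-y)$ has codimension $\ge2$. So it lies on two coprime hypersurfaces of the same degree $e$. Clearing denominators, we get forms $\Phi_1(\xi;y),\Phi_2(\xi;y)$ of some bidegree $(e,e')$, and a dense open $G_0\subset G$, such that for $y\in G_0$ the forms $\Phi_l(\,\cdot\,;y)$ are coprime and vanish on $\xi(Y-y)$.

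Multiply both forms by a form in $y$ which vanishes on $\overline G\setminus G_0$ but not on $\overline G$, and shrink $G_0$ accordingly. On the closure of $\{(x,y,x+y)\}$ in $\overline G^3$, the $\Phi_l$ now vanish wherever the third coordinate lies in $Y$. Therefore
\begin{equation}\label{E.beta}
\gamma_v(x+y)\le C\beta_v(x,y)+c_v,\qquad
\beta_v(x,y)=\log\frac{\|\xi\|_v^e\,\|y\|_v^{e'}}{\max_l|\Phi_l(\xi;y)|_v}.
\end{equation}
Here $\xi=\xi(x)$ and $y$ stand for vectors of coordinates, and the norms are maximum norms. We normalize each $y_i$ so that one coordinate is $1$.

The forms of degree $D$ in $g+1$ variables make up a space of dimension $\binom{D+g}g$. The ideal generated by two coprime forms of degree $e$ has codimension at most $e^2\binom{D+g-2}{g-2}$ in it. Taking $D=\lceil ge\,m^{1/2}\rceil$, we can thus solve
$$
P=\Psi_{i1}\,\Phi_1(\,\cdot\,;y_i)+\Psi_{i2}\,\Phi_2(\,\cdot\,;y_i)\qquad(i=1,\dots,m)
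$$
with a nonzero form $P$ of degree $D$, and forms $\Psi_{il}$ of degree $D-e$. This is a linear system in $O(m^{1+g/2})$ unknown coefficients, and its matrix has affine height $O(mR)$. By Cramer's rule, its solutions are spanned by vectors whose nonzero entries are minors, up to sign. One such vector $u$ has $P\ne0$. Its affine height is $\ll m^{2+g/2}R\le m^{g+1}R$.

For every $i$ and $v$ we have
$$
|P(\xi)|_v\le\kappa_v\|u\|_v\|\xi\|_v^{D-e}\max_l|\Phi_l(\xi;y_i)|_v,
$$
where $\kappa_v=1$ at the finite places and $\sum_v\log\kappa_v\ll\log D$. If $P(\xi)\ne0$, this gives
$$
\max_i\beta_v(x,y_i)\le\log\frac{\|\xi\|_v^D}{|P(\xi)|_v}+\log(\kappa_v\|u\|_v)+e'\sum_i\log\|y_i\|_v .
$$
By the product formula, the sum over $v$ of the right side is at most $Dh(\xi(x))+O(m^{g+1}R)$. We conclude by \eqref{E.beta}.
\end{proof}

To discard the zeros of $P$ we use the zero estimate of {\sc Philippon} \cite[Th.~2.1]{Ph}, in the following form. {\it Let $\Sigma\subset G$ be a finite set containing $0$. If a form of degree $D$ vanishes on the $g$-fold sum $\Sigma+\dots+\Sigma$ but not on $G$, then there is a connected algebraic subgroup $H\ne G$ with $\#((\Sigma+H)/H)\ll D^g$.} The constant depends only on the embedding of $G$.

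\begin{lemma}\label{L.zeros}
A form $P$ of degree $D$, not identically zero on $\overline G$, has $O(DT^{\rho-1/(2g)}\log T)$ zeros in $B(T)$, for $T\ge2$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $Z\subset\overline G$ be the set of zeros of $P$, and write $\#(Z\cap B(T))=\alpha T^\rho$, with $\alpha>0$. For each $x\in B(T)$, a proportion $\gg\alpha$ of the $y\in B(4T)$ satisfies $x+y\in Z$. A random choice therefore gives $M\ll\alpha^{-1}\log T$ translates $Z-y$ which cover $B(T)$.

Since $G$ is connected, translations preserve degrees in $\overline G$. So each $Z-y$ lies on a hypersurface of degree $O(D)$ not containing $\overline G$. Thus a form of degree $O(MD)$ vanishes on $B(T)$ but not on $G$.

Apply the zero estimate to $\Sigma=B(T/g^2)$. As $\Gamma$ is dense, one of its basis vectors has infinite order modulo $H$. Hence $T^{1/2}\ll(MD)^g$, which gives $\alpha\ll DT^{-1/(2g)}\log T$.
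\end{proof}

\subsection{Proof of Proposition \ref{P.gcd}}

If $g=1$, then $Y$ is empty and $\gamma$ is bounded. Let $g\ge2$, let $T$ be large, and put
$$
m=\lfloor T^{4\delta}\rfloor=\lfloor T^{1/(3g+3)}\rfloor,\qquad n=C_0m^{g+1}.
$$
The sets $\Gamma\setminus G_0$ and $\Gamma^{g+1}\cap\mathcal B$ are negligible in $\Gamma$ and $\Gamma^{g+1}$. Choose $y_1,\dots,y_m$ independently at random in the cube $|a|,|b|\le n$. The probability that some $y_i$ is outside $G_0$, or that $(y_{i_0},\dots,y_{i_g})\in\mathcal B$ for some $i_0<\dots<i_g$, is $O(m^{g+1}/n)$. For a large constant $C_0$ we can thus fix the $y_i$ so that neither happens. They lie in $B(T)$, and $\hh(y_i)\le R$ with $R\ll m^{2g+2}$. In particular $m^{g+1}R\ll T$. Let $P$ be given by Lemma \ref{L.aux}.

Any nonnegative numbers $u_1,\dots,u_m$ satisfy
$$
\sum_iu_i\le g\max_iu_i+\sum_{\#I=g+1}\ \min_{i\in I}u_i,
$$
as one sees by ordering them. Apply this to $u_i=\gamma_v(x+y_i)$ and sum over $v$. Lemmas \ref{L.overlap} and \ref{L.aux} give
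$$
\sum_{i=1}^m\gamma(x+y_i)\ll m^{1/2}T\qquad\hbox{for $x\in B(4T)$ with $P(x)\ne0$.}
$$
For such $x$, only $O(m^{1/2}T^\delta)$ indices $i$ have $\gamma(x+y_i)>T^{1-\delta}$.

Let $\mathcal E$ be the set of points of $B(T)$ with $\gamma>T^{1-\delta}$. There are exactly $m\,\#\mathcal E$ pairs $(x,i)$ with $x+y_i\in\mathcal E$, and all of them have $x\in B(4T)$. Separating the zeros of $P$ and using Lemma \ref{L.zeros}, we find
$$
\#\mathcal E\ll m^{1/2}T^{\rho-1/(2g)}\log T+m^{-1/2}T^{\rho+\delta}\ll T^{\rho-\delta},
$$
because $3\delta<1/(2g)$. \qed

\section{Proofs of the main results}\label{S.4}

\subsection{The asymptotic formula}

Keep the notation of \S\ref{S.3}. Let $Q(b)$ be the quadratic part of $\hh_L\circ\pi$, and put $\ell(a)=\sum_v\max_{\chi\in\Delta}\lambda_{\chi,v}(a)$. Only finitely many places contribute to this sum. So $\ell$ extends to a convex, positively homogeneous function on $\R^{r_0}$, and on $\Gamma$ we have
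\begin{equation}\label{E.lQ}
\hh_f(x)=\ell(a)+Q(b)+O(1+|b|).
\end{equation}
Put $\mathcal D_T=\{(a,b)\in\R^{r_0+r_1}:\ell(a)+Q(b)\le T\}$.

We call $w:\Gamma\to[0,1]$ {\it essentially periodic} if, outside a negligible set, it agrees with a function on a finite quotient of $\Gamma$. We denote by $\overline w$ the mean of the latter function.

\begin{proposition}\label{P.count}
The set $\mathcal D_1$ is a convex body. If $w$ is essentially periodic and $U$ is as in Proposition \ref{P.lower}, then
$$
\sum_{x\in\Gamma\cap U,\ h(f(x))\le T}w(x)=\overline w\cdot\#\Gamma_{\rm tors}\cdot\vol(\mathcal D_1)\,T^\rho+O(T^{\rho-\delta}).
$$
\end{proposition}

\begin{proof}
By \eqref{E.box}, Proposition \ref{P.lower}, \eqref{E.hf} and \eqref{E.lQ}, on $\Gamma\cap U$ we have
$$
|a|+|b|^2\le C\big(\ell(a)+Q(b)\big)+O(1+|b|).
$$
Since $\Gamma\setminus U$ is negligible, every point of $\R^{r_0+r_1}$ is within a bounded distance of a point of $\Gamma\cap U$. Apply this to $(Ta,T^{1/2}b)$, divide by $T$ and let $T\to\infty$. We get $|a|+|b|^2\le C(\ell(a)+Q(b))$ for all real $(a,b)$. So $Q$ is positive definite and $\mathcal D_1$ is a convex body.

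The set $\mathcal D_T$ is the image of $\mathcal D_1$ under $(a,b)\mapsto(Ta,T^{1/2}b)$. In counting lattice points in a convex body, the error is bounded in terms of the volumes of its projections to the proper coordinate subspaces. Hence the sum of $w$ over the points of $\Gamma$ with $(a,b)\in\mathcal D_T$ is
\begin{equation}\label{E.lattice}
\overline w\cdot\#\Gamma_{\rm tors}\cdot\vol(\mathcal D_1)\,T^\rho+O(T^{\rho-1/2}).
\end{equation}

The points of $\Gamma\cap U$ with $h(f(x))\le T$, and those with $(a,b)\in\mathcal D_{2T}$, all lie in a box $B(C'T)$. By Proposition \ref{P.gcd}, \eqref{E.hf} and \eqref{E.lQ}, all but $O(T^{\rho-\delta})$ points of this box lie in $U$ and satisfy
$$
h(f(x))=\ell(a)+Q(b)+O(T^{1-\delta}).
$$
Up to $O(T^{\rho-\delta})$, our sum therefore lies between the two quantities \eqref{E.lattice} for $T\pm C''T^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
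Take the triples of Lemma \ref{L.dec}, and put $\rho=\max_j\rho(\Lambda_j)$. This is positive because $V$ is infinite, and it satisfies the stated upper bounds. We drop the triples with $G_j=0$, which affect only finitely many values. It remains to see how often a value is repeated.

For each pair $(j,l)$, including $j=l$, consider the set
$$
\{(x,y)\in(\Lambda_j\cap U_j)\times(\Lambda_l\cap U_l):\phi_j(x)=\phi_l(y)\}.
$$
Each component $W$ of its closure is a translate of a connected subgroup $H$, and $\phi_j(x)=\phi_l(y)$ holds generically on $W$.

Suppose that $W$ maps onto both factors. If $(x_0,0)\in H$, then $\phi_j$ is invariant under $x_0$, so $x_0=0$. The same holds for the other factor. Thus $W$ is the graph of an affine isomorphism $\sigma:G_j\to G_l$ (a group isomorphism followed by a translation) with $\phi_l\circ\sigma=\phi_j$. Let $\mathcal S_{jl}$ be the finite set of these maps. Every other component projects to a proper closed subset of $G_j$ or of $G_l$.

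Enlarge each $E_j$ to a finite union of cosets of smaller rank which contains the following points of $\Lambda_j$: those outside $U_j$; those in the proper closed subsets just found; and those where two distinct members of some $\mathcal S_{jl}$ agree. Put $\Lambda'_j=\Lambda_j\setminus E_j$ and $V'=\bigcup_j\phi_j(\Lambda'_j)$. Then $V'\subset V$. By Lemma \ref{L.dec} and Proposition \ref{P.lower}, the set $V\setminus V'$ has $O(T^{\rho-1/2})$ elements of height $\le T$.

For $x\in\Lambda'_j$, the number of pairs $(l,y)$ with $y\in\Lambda'_l$ and $\phi_l(y)=\phi_j(x)$ equals
$$
\nu_j(x)=\sum_l\#\{\sigma\in\mathcal S_{jl}:\sigma(x)\in\Lambda'_l\}.
$$
This number is bounded and at least $1$. Put $w_j=1/\nu_j$ on $\Lambda'_j$, and $w_j=0$ on $E_j$. The inverse image in $\Lambda_j$ of a coset under $\sigma$ is empty or a coset. A coset either has finite index or is negligible. Hence $w_j$ is essentially periodic, and $\overline w_j>0$. Finally,
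$$
\#\{t\in V':h(t)\le T\}=\sum_j\ \sum_{x\in\Lambda_j\cap U_j,\ h(\phi_j(x))\le T}w_j(x).
$$
Proposition \ref{P.count} gives the theorem, with $c$ equal to the sum of the leading coefficients of the triples having $\rho(\Lambda_j)=\rho$.
\end{proof}

\begin{remark}\label{R.constant}
Let $(X,\Gamma,f)$ be reduced, with $X\ne0$ an abelian variety or a torus. The other triples in Lemma \ref{L.dec} then have smaller dimension and smaller rank, so $\rho=\rho(\Gamma)$. Suppose also that all the affine automorphisms of $X$ preserving $f$ preserve $\Gamma$. Their graphs are then among the components above. So they are finite in number, say $\nu$, and
$$
c=\#\Gamma_{\rm tors}\cdot\vol(\mathcal D_1)/\nu .
$$
In both parts of Example \ref{Ex}, these automorphisms are read off from the divisor of $f$. In (a) they are the sign changes and the exchange of $P$ and $Q$, so $\nu=8$; and $\mathcal D_1$ is an ellipsoid of volume $\pi^r/(r!R)$. In (b) we have $\nu=1$ and $\ell(a,b)=h(1:2^a:3^b)$. The four quadrants contribute $1,\frac12,\frac12,\frac12$ times $1/(\log2\log3)$ to the area.

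Next, let $X,\Gamma$ be arbitrary and let $H$ attain the maximum defining $\rho^*(\Gamma)$. Let $G$ be the identity component of the closure of the image of $\Gamma$ in $X/H$. Choose a function on $X/H$ whose restriction to $G$ has finite stabilizer, and pull it back to $X$. By the above proof it has $\gg T^{\rho^*(\Gamma)}$ values of height $\le T$. So the exponent in Theorem \ref{T.unif} is sharp.
\end{remark}

\subsection{The uniform bound}

Fix a projective embedding of $G\times\Gm^2$. The degree of a closed set is the sum of the degrees of the closures of its components. For closed $W\subset G\times J$, put
$$
\Omega(W,T)=\{(x,t)\in W: x\in\Gamma,\ h(t)\le T,\ \{x\}\times J\not\subset W\},
$$
and let $V(W,T)$ be the projection of this set to $J$. Theorem \ref{T.unif} follows from the next proposition. Indeed, for nonconstant $f$ the closure $W$ of its graph has bounded degree, and $V(W,T)$ contains all the values of height $\le T$ other than $0,1,\infty$.

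\begin{proposition}
For $W$ of bounded degree and $T\ge1$, we have $\#V(W,T)\ll T^{\rho^*(\Gamma)}$, uniformly in $W$.
\end{proposition}

\begin{proof}
We use induction on $e=\dim W$, for all $G$, $\Gamma$ and degree bounds at once. The case $e=0$ is clear, and we may assume that $W$ is irreducible. The irreducible varieties of dimension $e$ and bounded degree form finitely many algebraic families $(W_\theta)_{\theta\in\Theta}$, with $\Theta$ irreducible. By noetherian induction it suffices to treat the $\theta$ in a dense open subset of $\Theta$, so we shrink $\Theta$ freely. Let $W_\eta$ be the geometric generic fiber.

If $W_\eta$ maps to a point of $J$, then $\#V(W_\theta,T)\le1$. Otherwise its stabilizer in $G\times\Gm^2$ lies in $G$. The identity component $H$ of the stabilizer is the closure of its torsion points, so it is defined over $\overline\Q$. If $H\ne0$, then $W_\theta/H\subset(G/H)\times J$ has smaller dimension and bounded degree, and it gives the same set of values. As $\rho^*$ does not increase in a quotient, we conclude by induction. So assume $H=0$.

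\smallskip

{\tt A fiber power}. Let $\mathcal X_n\subset(G\times\Gm^2)^n$ be the smallest closed set defined over $\overline\Q$ which contains $W_\eta^n$. It is irreducible and symmetric, and $\dim\mathcal X_n\le ne+\dim\Theta$. The projection $\mathcal X_{n+1}\to\mathcal X_n$ is dominant. A generic point $\mathbf p$ of $W_\eta^n$ is generic in $\mathcal X_n$ over $\overline\Q$, and the fiber above it contains $W_\eta$. So $\dim\mathcal X_{n+1}-\dim\mathcal X_n\ge e$, with equality for some $n$. Fix such an $n$. Then $W_\eta$ is an irreducible component of the fiber above $\mathbf p$.

Let $K$ be the identity component of the stabilizer of $\mathcal X_{n+2}$. It is invariant under permutations of the factors. For $\kappa=(\kappa_i)\in K$ put $\kappa'=\kappa_{n+1}-\kappa_{n+2}$. Then $(0,\dots,0,\kappa',-\kappa')\in K$, so $(0,\dots,0,\kappa')$ stabilizes $\mathcal X_{n+1}$. The elements $\kappa'$ form a connected group. This group preserves the fiber above $\mathbf p$, hence its component $W_\eta$, and so it is trivial. By symmetry, $\kappa_1=\kappa_2$ on $K$.

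Thus the difference of the first two coordinates factors through the quotient by $K$. Apply Lemma \ref{L.cone} to $\mathcal X_{n+2}$ and $\Gamma^{n+2}$. We get a multihomogeneous form $\Phi$, not identically zero on $\mathcal X_{n+2}$, with the following property. If $((x_i,t_i))_i\in\mathcal X_{n+2}$ is not a zero of $\Phi$, and $x_i\in\Gamma$, $h(t_i)\le T$ for all $i$, then
\begin{equation}\label{E.diff}
\hh(x_1-x_2)\ll T.
\end{equation}
Neither $\Phi$ nor the constant depends on $\theta$. After shrinking $\Theta$, each $W_\theta^{n+2}$ lies in $\mathcal X_{n+2}$, and $\Phi$ is not identically zero on it.

\smallskip

{\tt Conclusion}. Fix $W=W_\theta$ and put $\Omega=\Omega(W,T)$. Let $j\ge0$ be minimal such that $\Phi$ is not identically zero on $W^j\times\{(p_{j+1},\dots,p_{n+2})\}$ for some $p_{j+1},\dots,p_{n+2}\in\Omega$.

If $j\ge1$, choose $p_1,\dots,p_{j-1}\in W$ such that $\Phi(p_1,\dots,p_{j-1},\,\cdot\,,p_{j+1},\dots)$ is not identically zero on $W$. By minimality, this form vanishes on $\Omega$.

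If $j=0$, the form $\Phi(\,\cdot\,,p_2,\dots,p_{n+2})$ is not identically zero on $W$. The points $(x,t)\in\Omega$ where it does not vanish satisfy $\hh(x-x_2)\ll T$, by \eqref{E.diff}. This leaves $O(T^{\rho(\Gamma)})$ choices for $x$, and each of them has $O(1)$ values of $t$.

In both cases, all but $O(T^{\rho(\Gamma)})$ points of $\Omega$ lie in $\Omega(W',T)$, for a closed $W'\subsetneq W$ of bounded degree. The induction hypothesis applies to $W'$.
\end{proof}

\subsection{Integral values}

\begin{proof}[Proof of Theorem \ref{T.int}]
By the Mordell--Weil theorem and Lemma \ref{L.dec}, after enlarging $k$ it suffices to consider the values $t=f(x)$, $x\in\Gamma\cap U$, of a reduced triple on a nonzero abelian variety. These $x$ lie outside the polar divisor $D$ of $f$, and $\log^+|t|_v\le\lambda_{D,v}(x)+O(1)$.

{\sc Faltings}' approximation theorem \cite[Thm.~2]{F1} states that, for every $\epsilon'>0$, we have $\lambda_{D,v}(x)\le\epsilon'\hh(x)+O(1)$ at the $k$-rational points outside $D$. Also $\hh(x)\ll1+h(t)$, by Proposition \ref{P.lower}. This proves the inequality.

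If $t$ is an $S$-integer, and $S$ contains the infinite places, then
$$
h(t)=\sum_{v\in S}\log^+|t|_v\le\epsilon\,\#S\,h(t)+O(1).
$$
For small $\epsilon$ this bounds $h(t)$, and Northcott's theorem concludes the proof.
\end{proof}

\section{Two complements}\label{S.5}

{\tt Groups of finite rank}. For the upper bound in Theorem \ref{T.main} and the finiteness in Theorem \ref{T.int}, the group need not be finitely generated.

\begin{proposition}
Let $f$ be a rational function on a semiabelian variety $X$, let $\Gamma\subset X(\overline\Q)$ have finite rank $r$, and let $d\ge1$. The elements of $f(\Gamma)$ of degree $\le d$ lie in finitely many value sets of finitely generated groups of rank $\le r$, on subquotients of $X$. So $O(T^r)$ of them have height $\le T$. If $X$ is an abelian variety, only finitely many of them are algebraic integers.
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Passing to a quotient, we may assume that $f$ has trivial stabilizer. We may also assume that $X,f$ are defined over $k$, and that $\Gamma$ is the division group of a finitely generated $\Gamma_0\subset X(k)$. Then $\Gamma$ is Galois stable.

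Apply the Mordell--Lang theorem to $\{(x,x')\in\Gamma^2:f(x)=f(x')\}$, as in the proof of Theorem \ref{T.main}. We find a Galois stable finite union $Z$ of translates of proper connected subgroups, such that the fibers of $f$ on $\Gamma\setminus Z$ have bounded cardinality. The points of $\Gamma\cap Z$ are handled by induction.

Let $x\in\Gamma\setminus Z$, with $f(x)$ of degree $\le d$. The conjugates of $x$ over $k(f(x))$ lie in one such fiber, so $x$ has bounded degree. Every point of $\Gamma$ is congruent modulo $\Gamma_0$ to a point of bounded height. By Northcott's theorem, these $x$ lie in finitely many cosets of $\Gamma_0$. The last two assertions follow from Theorems \ref{T.main} and \ref{T.int}, over a field containing all the values obtained.
\end{proof}

{\tt Squares and $S$-units}. In \cite[Example 1.3]{CZ} it is asked whether infinitely many integers are omitted by $x^2-az_1-bz_2$, when $x$ is rational and $z_1,z_2$ are $S$-units. Here one factor of the variety is a line, so our theorems do not apply. The answer is affirmative. The proof uses moduli with small Carmichael exponent, a device applied to sums of $S$-units in \cite{AHL}.

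\begin{proposition}
Let $a,b\in\Q$, and let $\Gamma\subset(\Q^*)^2$ be finitely generated. The integers of the form $x^2-az_1-bz_2$, with $x\in\Q$ and $(z_1,z_2)\in\Gamma$, have density zero.
\end{proposition}

\begin{proof}
By \cite[Prop.~10]{APR}, there are arbitrarily large $M$ such that more than $(\log M)^2$ primes $p$ satisfy $(p-1)\mid M$. Remove from these $p=2$ and the finitely many primes at which $a,b$ are not integral or $\Gamma$ does not consist of units. If $\Gamma$ has $n$ generators, it occupies at most $M^n$ classes modulo the product of the remaining primes. For each class, $x^2-az_1-bz_2$ takes at most $(p+1)/2\le2p/3$ values modulo each $p$. So the upper density is $\ll M^n(2/3)^{(\log M)^2}$, which tends to $0$.
\end{proof}

\end{document}
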